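\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sep}{\mathrm{sep}}

\title{On the local Grothendieck conjecture for arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete discretely valued field of positive characteristic, with arbitrary residue field, is determined by its absolute Galois group together with the ramification filtration of Abbes and Saito. It is enough to know this filtration asymptotically, and up to a multiplicative error of five percent.
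\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $p>0$, whose residue field need not be perfect. The Galois group $\Gamma$ of a Galois extension $\Omega$ of $K$ carries the ramification filtration $(\Gamma^r)_{r \in \mathbb{Q}_{>0}}$ of Abbes and Saito \cite{AS}. The local Grothendieck conjecture is the assertion that $K$ can be recovered from this filtered group when $\Omega$ is a separable closure of $K$.

Consider two such extensions $\Omega_1/K_1$ and $\Omega_2/K_2$, with groups $\Gamma_1$ and $\Gamma_2$. We say that an isomorphism of profinite groups $\alpha : \Gamma_1 \rightarrow \Gamma_2$ has \textbf{distortion at most $\Delta$} if there are positive rational numbers $a,b$ with $ab \leq \Delta$ such that
$$
\alpha(\Gamma_1^{ar}) \subseteq \Gamma_2^{r} \quad \text{and} \quad \Gamma_2^{br} \subseteq \alpha(\Gamma_1^{r})
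$$
for all sufficiently large $r$. An isomorphism of filtered groups has distortion at most $1$. We prove the conjecture in the following strong form:

\begin{teo}\label{intro1}(Th. \ref{main}) Let $K_1$ and $K_2$ be complete discretely valued fields of characteristic $p$. For $j=1,2$, let $\Omega_j$ be a Galois extension of $K_j$ which has no cyclic extension of degree $p$. Then any isomorphism $\Gal(\Omega_1/K_1) \rightarrow \Gal(\Omega_2/K_2)$ of distortion at most $21/20$ is induced by a unique isomorphism of fields $\Omega_1 \rightarrow \Omega_2$ which maps $K_1$ onto $K_2$.
\end{teo}

This applies to separable closures and to maximal pro-$p$ extensions. The isomorphism class of $K$ is already determined by a much smaller group. Let $K^{[2]}$ be the largest Galois extension of $K$ whose group is a central extension of an elementary abelian pro-$p$ group by another one.

\begin{teo}\label{intro2}(Th. \ref{classtwo}) If there is an isomorphism $\Gal(K_1^{[2]}/K_1) \rightarrow \Gal(K_2^{[2]}/K_2)$ of distortion at most $21/20$, then $K_1$ and $K_2$ are isomorphic valued fields.
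\end{teo}

We have not optimized the constant $21/20$, but some bound is needed: Theorem \ref{intro1} is false for isomorphisms of distortion at most $p$, cf. \ref{sharp}. Theorem \ref{intro2} is false for the largest elementary abelian quotient, cf. \ref{abelian}. Fields of mixed characteristic are not treated here.

The local Grothendieck conjecture was proved by Mochizuki \cite{Mo} for finite extensions of $\mathbb{Q}_p$, by means of Hodge--Tate theory; see \cite{Hy} for solvable quotients and \cite{Mu} for results with perfect residue fields. In positive characteristic it is due to Abrashkin when the residue field is finite, first for odd $p$ \cite{Ab00}, then for all $p$ and for maximal pro-$p$ extensions \cite{Ab10}. Abrashkin also obtained a version for higher local fields of characteristic $p$, for a different filtration which takes the whole flag of valuations into account (\cite{Ab07}, Sect. 9). Theorem \ref{intro1} goes beyond these results in two directions. The residue field is an arbitrary field of characteristic $p$, with no further structure. Moreover, the filtrations are only required to agree roughly and near infinity, and to our knowledge this is new even for $\Fp((t))$.

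The idea that the ramification of extensions of nilpotency class two should determine the field is Abrashkin's. His proof uses explicit generators of the ramification groups modulo third commutators. We use instead a single estimate, Proposition \ref{heis}: the conductor of a Heisenberg extension built from Artin--Schreier classes $f_j$ and $g_j$ measures the distance from $\sum g_j \, df_j$ to the exact forms, within a range whose length is proportional to the conductors. For perfect residue fields, exact formulas of this kind can be found in \cite{Ab00} and \cite{Im}. The pairing $(f,g) \mapsto g \, df$ modulo exact forms is the one considered by Raynaud (\cite{Ra}, Sect. 4). It is bilinear over $K^p$, and we recover $K^p$ as its ring of scalars, in the spirit of Myasnikov's work on bilinear maps \cite{My}. Imperfect residue fields are handled by passing to a generic perfect residue field, following Borger \cite{Bo} and Saito \cite{Sa20}, \cite{Sa23}.

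\subsection*{Notation and conventions.} We denote by $K^{\sep}$ a separable closure of $K$ and by $G_K$ its Galois group. If $v$ is the valuation of $K^{\sep}$ extending the normalized valuation of $K$, we set $\deg x = -v(x)$ and $\deg^+ x = \max(\deg x,0)$. Thus $\deg(x+y) \leq \max(\deg x,\deg y)$, and $x$ tends to $0$ when $\deg x$ tends to $-\infty$. For a field $L$ of characteristic $p$ and $w \in L$, we denote by $\chi_w : G_L \rightarrow \Fp$ the character $\sigma \mapsto \sigma y - y$, where $y^p-y=w$. The map $w \mapsto \chi_w$ identifies $L/\{u^p-u\}$ with the group of continuous characters of $G_L$ with values in $\Fp$. Indices of ramification groups are rational numbers. The symbol $O(1)$ stands for a constant which may depend on the fields under consideration, but not on the variable elements of these fields.

\section{Preliminaries}

\subsection{\label{generic}} Let us write $K = k((t))$, and let $(\beta_i)_{i \in I}$ be a $p$-basis of $k$. Let $(u_i)_{i \in I}$ be indeterminates, let $k'$ be an algebraic closure of $k((u_i)_{i \in I})$, the field of rational functions in the $u_i$, and let $K' = k'((t))$. The field $k$ is formally \'etale over the purely transcendental subfield generated by the $\beta_i$ (\cite{Mat}, Th. 26.8). There is therefore a unique homomorphism $k \rightarrow k'[[t]]$ which lifts the inclusion of $k$ in $k'$ and sends $\beta_i$ to $\beta_i + u_i t$. It extends to a continuous embedding $K \rightarrow K'$ sending $t$ to $t$.

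We extend this embedding to separable closures, and from now on we identify $K^{\sep}$ with its image in $K'^{\sep}$. For a finite extension $L$ of $K$ in $K^{\sep}$, we write $L' = LK'$. For $r>0$, we set $G(r) = G_K^{r+1}$, and we denote by $G'(r)$ the $r$-th ramification group of $G_{K'}$ in the classical upper numbering (\cite{Se}, IV.3).

\begin{prop}\label{saito} For any $r>0$, the group $G(r)$ is the image of $G'(r)$ in $G_K$.
\end{prop}

An extension $K'/K$ of discretely valued fields of characteristic $p$, with residue fields $k'$ and $k$, is said to be tangentially dominant if the homomorphism of symmetric algebras
$$
\mathrm{Sym}_{\bar{k}}(\Omega^1_{\Ow_K} \otimes \bar{k}) \rightarrow \mathrm{Sym}_{\bar{k}'}(\Omega^1_{\Ow_{K'}} \otimes \bar{k}')
$$
is injective (\cite{Sa20}, Def. 2.1 and the comments following it). Saito proved that in this case, for henselian fields and for any $s>1$, the $s$-th ramification group of $\Gal(LK'/K')$ maps isomorphically onto that of $\Gal(L/K)$, for any finite Galois extension $L/K$ (\cite{Sa20}, Th. 2.3). When the residue field is perfect, the $s$-th ramification group is the classical one of index $s-1$ (\cite{AS}, Prop. 3.7). In our situation, the vector space $\Omega^1_{\Ow_K} \otimes \bar{k}$ has a basis formed by $dt$ and the $d\beta_i$, which are sent to $dt$ and $u_i \, dt$. The homomorphism above is injective since the $u_i$ are algebraically independent over $\bar{k}$, hence the result.

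\subsection{\label{deriv}} Let $\partial$ be the $k'$-linear derivation $t \, d/dt$ of $K'$, extended to $K'^{\sep}$. A finite separable extension $E$ of $K'$ is of the form $k'((\pi))$, and $\partial = (\partial \pi) \, d/d\pi$ on $E$. If we set $d_E = \deg(\partial \pi/\pi)$, we thus have
\begin{align}\label{bound}
\deg \partial x \leq \deg x + d_E
\end{align}
for $x \in E$, with equality when the order of $x$ with respect to $\pi$ is prime to $p$.

Let $\partial_0$ be the $k$-linear derivation $t \, d/dt$ of $K$, and for $i \in I$ let $\partial_i$ be the derivation $\partial/\partial \beta_i$ of $k$, acting on $K$ through the coefficients. These derivations extend uniquely to $K^{\sep}$, and the extensions commute with $G_K$.

The residues of the $u_i$ are algebraically independent over the residue field of $K^{\sep}$. For any convergent sum of distinct monomials $u^{\mu}$ with coefficients $x_{\mu}$ in a finite extension $L$ of $K$, we therefore have
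\begin{align}\label{gauss}
\deg \Big( \sum_{\mu} x_{\mu} u^{\mu} \Big) = \max_{\mu} \deg x_{\mu}.
\end{align}
In particular, the convergent sums $x_0 + \sum_{i \in I} x_i u_i$ with coefficients in $L$ form a closed $L$-subspace $V_L$ of $L'$.

\begin{lem}\label{formula} Let $L$ be a finite extension of $K$ in $K^{\sep}$. For any $x \in L$ we have
$$
\partial x = \partial_0 x + t \sum_{i \in I} u_i \partial_i x.
$$
In particular $\partial L \subseteq V_L$, and $\deg \partial(\sigma x) = \deg \partial x$ for any $\sigma \in G_K$.
\end{lem}

Each element of $k$ is killed by all but finitely many $\partial_i$, so that the sum converges for $x \in K$. It converges in general because $\partial_i x = -(\partial_i P)(x)/P'(x)$, where $P$ is the minimal polynomial of $x$ over $K$. Both sides of the formula are derivations from $L$ to $L'$, continuous on $K$, which agree on $t$ and on the $\beta_i$. They agree on $K$, hence on its separable extension $L$. The last assertion follows from \eqref{gauss}.

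\begin{lem}\label{approx} Let $L$ be as in \ref{formula}. For any $x \in L$, there exists $y \in L$ such that $\deg(x - y^p) \leq \deg \partial x + 1$. In particular, the kernel of $\partial$ on $L$ is $L^p$.
\end{lem}

We can assume that $x \notin L^p$. Since $L^p$ is closed in $L$, we can subtract a $p$-th power from $x$ and assume that $\deg x \leq \deg(x-y^p)$ for all $y \in L$. Let us write $L = l((\pi))$. The leading term of $x$ is not a $p$-th power. There is therefore a derivation $D$ of $L$, either $\pi \, d/d\pi$ or a derivation of $l$ acting on the coefficients, such that $\deg Dx = \deg x$ and $\deg Dz \leq \deg z$ for all $z \in L$. As in the proof of \ref{formula}, we have
$$
D = \frac{Dt}{t} \partial_0 + \sum_{i \in I} (D\beta_i) \partial_i,
$$
and the coefficients in this formula have degree at most $0$. By \ref{formula} and \eqref{gauss}, we obtain $\deg x = \deg Dx \leq \deg \partial x + 1$.

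\begin{defi}\label{reduced} An element $x$ of $K^{\sep}$ is \textbf{reduced} if $\deg x \leq \max(0, \deg \partial x + 1)$.
\end{defi}

Any character $G_L \rightarrow \Fp$ is of the form $\chi_x$ for some reduced $x \in L$. Indeed, let us choose $x$ with $\deg^+ x$ minimal. If $x$ were not reduced, Lemma \ref{approx} would provide $y$ with $\deg(x-y^p) < \deg x$. We would then have $\deg y = (\deg x)/p$, and $x - y^p + y$ would have smaller degree than $x$.

\subsection{\label{pairing}} Let $L$ be as in \ref{formula}. The field $L'$ has degree $p$ over $L'^p$, and any $F \in L'$ with $\partial F \neq 0$ yields a basis $1,F,\dots,F^{p-1}$. Let $\Theta = 1 - \partial^{p-1}$. This is the projection of $L' = \bigoplus_{j=0}^{p-1} L'^p t^j$ onto its first summand. It is $L'^p$-linear, it vanishes on $\partial L'$, and $\deg \Theta x \leq \deg x + O(1)$ by \eqref{bound}. The Cartier operator of $L'$ sends $x \, dt/t$ to $\Theta(x)^{1/p} dt/t$, and sends $F^{p-1}dF$ to $dF$. We thus have $\Theta(F^{p-1} \partial F) = (\partial F)^p$, while $\Theta(F^{l} \partial F) = 0$ if $p$ does not divide $l+1$.

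For $F,H \in L'$, we set
$$
\langle F,H \rangle = \Theta(H \partial F).
$$
This pairing is $L'^p$-bilinear, it vanishes if $F$ or $H$ belongs to $L'^p$, and
\begin{align}\label{pairbound}
\deg \langle F,H \rangle \leq \deg F + \deg H + O(1).
\end{align}
If $X = \sum_{j=0}^{p-1} x_j F^j$ with $x_j \in L'^p$, the formulas above give
\begin{align}\label{coeff}
\langle X, F^{p-j} \rangle = j x_j (\partial F)^p \qquad (1 \leq j \leq p-1).
\end{align}

\section{Ramification in nilpotency class two}

We keep the notation of \ref{generic}. We first express the conductor of an Artin--Schreier character in terms of $\partial$. This is a form of the classical description of the refined Swan conductor, cf. \cite{Ka}.

\begin{lem}\label{cond} Let $E$ be a finite Galois extension of $K'$, and let $s \geq 0$ be such that $G'(r) \subseteq G_E$ for all $r>s$. Then $d_E \leq s$. Moreover, if $w \in E$ and $r > s + (\deg^+ w)/p$, then $\chi_w$ vanishes on $G'(r)$ if and only if $\deg \partial w < r$.
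\end{lem}

The extension $E/K'$ is totally ramified. Let $e$ be its degree and let $v_E$ be the normalized valuation of $E$. Its different is generated by $dt/d\pi$, so that $e d_E = v_E(dt/d\pi) - e + 1$. The Herbrand function of $E/K'$ is
$$
\varphi(x) = -1 + \frac{1}{e} \sum_{\sigma \in \Gal(E/K')} \min(v_E(\sigma \pi - \pi), x+1),
$$
cf. (\cite{Se}, IV.3, Lemme 3). It is equal to $x/e + d_E$ for $x \geq x_0$, where $x_0 \geq 0$ is the last break in the lower numbering, and $x_0=0$ if $E=K'$. Since $\varphi(x_0) \leq s$, we obtain that $d_E \leq s$, and that for $r>s$ the group $G'(r)$ is the classical ramification group of $G_E$ of upper index $e(r-d_E)$.

Let us write $w = w_0 + u^p - u$, where $\deg u \leq (\deg^+ w)/p$, and where $w_0$ is either integral or has a pole of order prime to $p$. By \eqref{bound}, the element $\partial w_0 - \partial w = \partial u$ has degree less than $r$. We can therefore replace $w$ by $w_0$. If $w_0$ is integral, then $\chi_{w_0} = 0$ and $\deg \partial w_0 \leq d_E < r$. Otherwise $\chi_{w_0}$ has its break at $e \deg w_0$, so that it vanishes on $G'(r)$ if and only if $\deg w_0 + d_E < r$. The left side of this inequality is $\deg \partial w_0$, cf. \ref{deriv}.

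\begin{cor}\label{cond2} Let $L$ be a finite Galois extension of $K$. There exists $s \geq 0$ such that $G(r) \subseteq G_L$ for $r>s$, and such that the following hold for any $w \in L$.
\begin{itemize}
\item[$(a)$] If $r > s + (\deg^+ w)/p$, then $\chi_w$ vanishes on $G(r)$ if and only if $\deg \partial w < r$.
\item[$(b)$] The character $\chi_w$ vanishes on $G(r)$ for $r > s + \deg^+ w$.
\item[$(c)$] If $w$ is reduced and if $\chi_w$ vanishes on $G(r)$ for some $r>s$, then $\deg w \leq \max(r+1,2s+2)$.
\end{itemize}
\end{cor}

We apply \ref{saito} and \ref{cond} with $E = L'$. This gives $(a)$, and then $(b)$ by \eqref{bound}. If the conclusion of $(c)$ failed, then $(a)$ would apply with the index $\deg w - 1$, and would contradict the fact that $w$ is reduced.

\subsection{\label{cocycles}} Let $L$ be a finite Galois extension of $K$, and let $f_1,f_2,g_1,g_2$ be elements of $L$. We denote by $Z = Z(f_1,g_1;f_2,g_2)$ the set of continuous functions $\zeta : G_L \rightarrow \Fp$ such that
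$$
\zeta(\sigma \tau) = \zeta(\sigma) + \zeta(\tau) + \sum_{j=1}^2 \chi_{g_j}(\sigma) \chi_{f_j}(\tau)
$$
for all $\sigma,\tau$. We simply write $Z(f_1,g_1)$ when $f_2=g_2=0$. This set depends only on the group $G_L$ and on the four characters. Together with these characters, an element of $Z$ defines a homomorphism from $G_L$ to a central extension of $\Fp^4$ by $\Fp$. It therefore factors through $\Gal(L^{[2]}/L)$.

Let us choose $y_j$ and $y_j'$ in $K^{\sep}$ with $y_j^p - y_j = f_j$ and $y_j'^p - y_j' = g_j$. For $h \in L$, let $z$ be a root of
$$
z^p - z = g_1 y_1 + g_2 y_2 + h.
$$
For $\sigma \in G_L$, the element
$$
\zeta_h(\sigma) = \sigma z - z - \sum_{j=1}^2 \chi_{f_j}(\sigma) y_j'
$$
is equal to its $p$-th power, hence belongs to $\Fp$. The identity $\sigma \tau z - z = \sigma(\tau z - z) + (\sigma z - z)$ shows that $\zeta_h$ belongs to $Z$. We have $\zeta_h = \zeta_0 + \chi_h$, and two elements of $Z$ differ by a character. Thus every element of $Z$ is of the form $\zeta_h$.

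\begin{prop}\label{heis} Let $m$ be a rational number which is sufficiently large in terms of $L$, and let $r \geq 4.51\,m$. Assume that $\deg f_j \leq m$ and $\deg g_j \leq 4m$ for $j=1,2$, and set $\omega = g_1 \partial f_1 + g_2 \partial f_2$. The following are equivalent:
\begin{itemize}
\item[$(a)$] Some element of $Z(f_1,g_1;f_2,g_2)$ vanishes on $G(r)$.
\item[$(b)$] There exists $h \in L$ such that $\deg(\omega - \partial h) < r$.
\end{itemize}
\end{prop}

Let $E$ be the Galois closure of $L'(y_1,y_2)$ over $K'$. Since the groups $G'(r)$ are normal, Corollary \ref{cond2}$(b)$ shows that Lemma \ref{cond} applies to $E$ with $s = m + O(1)$. On $G'(r)$, the function $\zeta_h$ coincides with the character $\chi_w$ of $G_E$, where $w = g_1y_1+g_2y_2+h$. We have $\deg y_j \leq m/p$ and $\partial y_j = -\partial f_j$, so that
$$
\partial w = y_1 \partial g_1 + y_2 \partial g_2 - (\omega - \partial h).
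$$
By \eqref{bound} for $L'$, the first two terms have degree at most $4.5\,m + O(1)$, which is less than $r$. If $\deg h \leq 6m$, then $s + (\deg^+ w)/p \leq 4m + O(1)$ is less than $r$ as well. By \ref{saito} and \ref{cond}, we obtain:
\begin{align}\label{criterion}
\text{if } \deg h \leq 6m, \text{ then } \zeta_h \text{ vanishes on } G(r) \text{ if and only if } \deg(\omega - \partial h) < r.
\end{align}

We have $\deg \omega \leq 5m + O(1) < 5.5\,m$. Hence $\zeta_0$ vanishes on $G(5.5\,m)$, and both $(a)$ and $(b)$ hold if $r \geq 5.5\,m$. We now assume that $r < 5.5\,m$. If $h$ is as in $(b)$, then $\deg \partial h < 5.5\,m$. By \ref{approx}, we can subtract a $p$-th power from $h$ so that $\deg h \leq 6m$, and \eqref{criterion} yields $(a)$. Conversely, assume that $\zeta_h$ vanishes on $G(r)$. We can take $h$ to be reduced. The character $\chi_h = \zeta_h - \zeta_0$ vanishes on $G(5.5\,m)$, so that $\deg h \leq 6m$ by \ref{cond2}$(c)$, and \eqref{criterion} yields $(b)$.

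\section{Reconstruction of the scalars}

\subsection{\label{setup}} For $j=1,2$, let $K_j$ be a complete discretely valued field of characteristic $p$, and let $\Omega_j$ be a Galois extension of $K_j$ with group $\Gamma_j$. Let $\alpha : \Gamma_1 \rightarrow \Gamma_2$ be an isomorphism of distortion at most $21/20$. Let $L_j \subseteq \Omega_j$ be finite Galois extensions of $K_j$ such that $\alpha$ maps $\Gal(\Omega_1/L_1)$ onto $\Gal(\Omega_2/L_2)$. We assume that $\Omega_j$ contains $L_j^{[2]}$.

We make the choices of \ref{generic} for both fields. The symbols $\deg$ and $\partial$ are used for both of them, while $t$, $\beta_i$ and $u_i$ refer to $K_2$. Let $\Gamma_j(r) = \Gamma_j^{r+1}$ be the image in $\Gamma_j$ of the group $G(r)$ of $K_j$. By slightly increasing the constants in the definition of the distortion, we find rational numbers $a,b>0$ with $ab = 1.051$ such that
\begin{align}\label{distort}
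\alpha(\Gamma_1(ar)) \subseteq \Gamma_2(r) \quad \text{and} \quad \Gamma_2(br) \subseteq \alpha(\Gamma_1(r))
\end{align}
for all large $r$.

We say that $f \in L_1$ and $F \in L_2$ \textbf{correspond} if $\chi_f = \chi_F \circ \alpha$. Any element of either field corresponds to some reduced element of the other. If $f$ and $F$ correspond, then \eqref{distort} and \ref{cond2} give
\begin{align}\label{sizes}
\begin{split}
\deg f &\leq a \deg^+ F + O(1) \quad \text{if $f$ is reduced}, \\
\deg F &\leq b \deg^+ f + O(1) \quad \text{if $F$ is reduced}.
\end{split}
\end{align}
If $f_j, g_j$ correspond to $F_j,H_j$, then composition with $\alpha$ is a bijection from $Z(F_1,H_1;F_2,H_2)$ onto $Z(f_1,g_1;f_2,g_2)$, cf. \ref{cocycles}.

\begin{defi}\label{pair} Let $c \in L_1^p$. A \textbf{$c$-pair} is a pair $(F,F')$ of reduced elements of $L_2$ for which there is a reduced element $f$ of $L_1$ such that $f$ corresponds to $F$ and $cf$ corresponds to $F'$. Its \textbf{degree} is $\deg F$.
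\end{defi}

Any reduced element of $L_2$ is the first member of a $c$-pair. We now fix $c$, and we allow the constants $O(1)$ to depend on $c$ and on $\alpha$. For a $c$-pair of degree $n>0$, the inequalities \eqref{sizes} give
\begin{align}\label{sizes2}
n/b - O(1) \leq \deg f \leq an + O(1), \qquad \deg F' \leq 1.051\,n + O(1).
\end{align}
Our aim is to show that $\partial F'/\partial F$ has a limit in $L_2^p$ as $n$ tends to infinity.

\begin{lem}\label{transfer} Let $(F,F')$ be a $c$-pair of sufficiently large degree $n$, and let $H \in L_2$ be such that $\deg H \leq 4n+p+5$.
\begin{itemize}
\item[$(a)$] If $H \partial F$ belongs to $\partial L_2$, then $\deg \langle F',H \rangle \leq 4.77\,n + O(1)$.
\item[$(b)$] If $(H,H')$ is a $c$-pair, then $\deg (\langle F',H \rangle - \langle F,H' \rangle) \leq 4.77\,n + O(1)$.
\end{itemize}
\end{lem}

Let $f$ be as in \ref{pair}, and let $g \in L_1$ be a reduced element corresponding to $H$. In case $(b)$, we choose $g$ so that $cg$ corresponds to $H'$. We have $\deg g \leq 4an+O(1)$ by \eqref{sizes}. For large $n$, the elements $f$ and $cf$ thus have degree at most $m_1 = 1.001\,an$, while $g$ and $cg$ have degree at most $4m_1$. Similarly, the elements $F$ and $F'$ have degree at most $m_2 = 1.055\,n$, while $H$ and $H'$ have degree at most $4m_2$. Let us note that
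$$
4.51 \times 1.001 < 4.52, \qquad 4.51 \times 1.055 < 4.77, \qquad 4.53 \times 1.051 < 4.77.
$$

We first prove $(a)$. By Proposition \ref{heis} for $L_2$, with $m = 1.001\,n$, some element of $Z(F,H)$ vanishes on $\Gamma_2(4.52\,n)$. By \eqref{distort}, some element of $Z(f,g)$ vanishes on $\Gamma_1(4.52\,an)$. Proposition \ref{heis} for $L_1$, with $m=m_1$, then yields $h \in L_1$ such that $\deg(g \partial f - \partial h) < 4.52\,an$. Since $\partial c = 0$, we obtain
$$
\deg(g \partial (cf) - \partial(ch)) < 4.53\,an
$$
for large $n$. By the same proposition, some element of $Z(cf,g)$ vanishes on $\Gamma_1(4.53\,an)$. By \eqref{distort}, some element of $Z(F',H)$ vanishes on $\Gamma_2(4.77\,n)$. Proposition \ref{heis} for $L_2$, with $m=m_2$, now shows that $H \partial F'$ is the sum of an element of $\partial L_2$ and of an element of degree less than $4.77\,n$. We conclude by applying $\Theta$.

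For $(b)$, we start from the identity $g \partial(cf) - cg \, \partial f = 0$. By Proposition \ref{heis} for $L_1$, some element of $Z(cf,g;f,-cg)$ vanishes on $\Gamma_1(4.53\,an)$. Hence some element of $Z(F',H;F,-H')$ vanishes on $\Gamma_2(4.77\,n)$, and we conclude as before.

\begin{lem}\label{linear} Let $(F,F')$ be a $c$-pair of sufficiently large degree $n$. Let us write $F' = \sum_{j=0}^{p-1} x_j F^j$ with $x_j \in L_2'^p$, and let us set $\lambda(F,F') = x_1$. Then
$$
\deg(F' - x_0 - \lambda(F,F') F) \leq 0.77\,n + O(1).
$$
\end{lem}

Since $F$ is reduced, we have $\deg \partial F \geq n-1$. In particular $\partial F \neq 0$, and the $x_j$ are well defined. There is nothing more to prove if $p=2$. For $2 \leq j \leq p-1$, let $H = t^{-pN} F^{p-j}$, where the integer $N$ is chosen so that $4n \leq \deg H < 4n+p$. Since $p-j+1$ is prime to $p$, the element $H \partial F$ belongs to $\partial L_2$. By \eqref{coeff}, we have $\langle F',H \rangle = j x_j t^{-pN} (\partial F)^p$, so that
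$$
\deg \langle F',H \rangle \geq \deg(x_j F^j) + \deg H - p.
$$
Lemma \ref{transfer}$(a)$ then gives $\deg(x_jF^j) \leq 0.77\,n+O(1)$, hence the result.

\begin{lem}\label{compare} Let $(F,F')$ be a $c$-pair of sufficiently large degree $n$, and let $(H,H')$ be a $c$-pair such that $4n \leq \deg H \leq 4n+p+5$ and $\deg \langle F,H \rangle \geq 5n-p$. Then
$$
\deg(\lambda(F,F') - \lambda(H,H')) \leq -0.23\,n+O(1).
$$
\end{lem}

By \eqref{pairbound} and by Lemma \ref{linear}, applied to both pairs, we have
\begin{align*}
\deg(\langle F',H \rangle - \lambda(F,F') \langle F,H \rangle) &\leq 4.77\,n+O(1), \\
\deg(\langle F,H' \rangle - \lambda(H,H') \langle F,H \rangle) &\leq 4.08\,n+O(1).
\end{align*}
By \ref{transfer}$(b)$, the product $(\lambda(F,F') - \lambda(H,H')) \langle F,H \rangle$ has degree at most $4.77\,n+O(1)$. It remains to divide by $\langle F,H \rangle$.

\begin{prop}\label{theta} There is a unique element $\theta(c)$ of $L_2^p$ such that
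$$
\deg(\partial F' - \theta(c) \partial F) \leq 0.8 \deg F
$$
for any $c$-pair $(F,F')$ of sufficiently large degree. It is the limit of $\partial F'/\partial F$ along any sequence of $c$-pairs whose degrees tend to infinity.
\end{prop}

The last assertion, and hence the uniqueness, follow from the inequality, since $\deg \partial F \geq \deg F - 1$. We now prove the existence. For each large integer $N$ prime to $p$, the element $t^{-N}$ is reduced. We choose a $c$-pair whose first member is $t^{-N}$, and we denote by $\lambda_N$ the element of $L_2'^p$ attached to it in \ref{linear}. If $F = \sum_{j=0}^{p-1} z_j t^j$ with $z_j \in L_2'^p$, then
\begin{align}\label{monomial}
\langle F, t^{-N} \rangle = j z_j t^{j-N}, \quad \text{where } j \equiv N \bmod p.
\end{align}

Let us first take $F = t^{-n}(1 + t + \dots + t^{p-1})$ for a large integer $n$. This element is reduced, since one of $n$ and $n-1$ is prime to $p$. By \eqref{monomial}, we have $\deg \langle F,t^{-N} \rangle \geq n+N-p$ for every $N$ prime to $p$. Lemma \ref{compare} thus shows that
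$$
\deg(\lambda_N - \lambda_{N'}) \leq -0.23\,n+O(1)
$$
whenever $N$ and $N'$ are prime to $p$ and lie in the interval $[4n,4n+5]$. The intervals attached to $n$ and to $n+1$ have an integer prime to $p$ in common. By the ultrametric inequality, the sequence $(\lambda_N)$ converges to an element $\lambda$ of $L_2'^p$, and $\deg(\lambda_N - \lambda) \leq -0.23\,N/4+O(1)$.

Let now $(F,F')$ be any $c$-pair of large degree $n$. Since $\partial F = \sum_j j z_j t^j$ has degree at least $n-1$, there exists $j \neq 0$ such that $\deg(z_j t^j) \geq n-1$. Let $N$ be congruent to $j$ modulo $p$, with $4n \leq N < 4n+p$. By \eqref{monomial}, Lemma \ref{compare} applies with $H = t^{-N}$, and we obtain $\deg(\lambda(F,F') - \lambda) \leq -0.23\,n+O(1)$. Together with \ref{linear} and \eqref{bound}, this yields
$$
\deg(\partial F' - \lambda \partial F) \leq 0.77\,n+O(1).
$$

It remains to prove that $\lambda$ belongs to $L_2^p$. Recall that $\partial F'$ belongs to the closed $L_2$-subspace $V = V_{L_2}$ of $L_2'$, cf. \ref{formula}. If $F = t^{-N}$, then $\partial F$ belongs to $L_2$, so that $\partial F'/\partial F$ belongs to $V$. Passing to the limit, we obtain that $\lambda \in V$. If the residue field of $K_2$ is perfect, then $V = L_2$. Otherwise, let us fix an index $i$ and take $F = \beta_i t^{-pN}$. We have $\partial F = u_i t^{1-pN}$, so that $F$ is reduced, and we obtain in the same way that $u_i \lambda \in V$. If we write $\lambda = x_0 + \sum_l x_l u_l$, then
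$$
u_i \lambda = x_0 u_i + \sum_l x_l u_i u_l,
$$
and \eqref{gauss} forces each $x_l$ in the sum to vanish. Thus $\lambda$ belongs to $L_2$ in both cases. Since $\partial \lambda = 0$, Lemma \ref{approx} shows that $\lambda \in L_2^p$, and we set $\theta(c) = \lambda$.

\begin{prop}\label{iso} The map $\theta : L_1^p \rightarrow L_2^p$ is an isomorphism of fields.
\end{prop}

Let $f$ run through a sequence of reduced elements of $L_1$ whose degrees tend to infinity. For each $c \in L_1^p$, let $F_c$ be a reduced element corresponding to $cf$, and let $n = \deg F_1$. Then $n$ tends to infinity by \eqref{sizes}, and $\theta(c)$ is the limit of $\partial F_c/\partial F_1$. In particular $\theta(1)=1$.

For $c,c' \in L_1^p$, we have $F_{c+c'} - F_c - F_{c'} = u^p-u$ for some $u \in L_2$, and $\deg u \leq 0.53\,n+O(1)$ by \eqref{sizes2}. Hence $\partial u/\partial F_1$ tends to $0$, and $\theta$ is additive. If $c \neq 0$, then $cf$ is reduced and its degree tends to infinity. Thus $(F_c,F_{cc'})$ is a $c'$-pair whose degree tends to infinity, and the identity
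$$
\frac{\partial F_{cc'}}{\partial F_1} = \frac{\partial F_{cc'}}{\partial F_c} \cdot \frac{\partial F_c}{\partial F_1}
$$
shows that $\theta$ is multiplicative.

The same construction for $\alpha^{-1}$ yields a homomorphism of fields $\theta' : L_2^p \rightarrow L_1^p$. Since $\theta'$ is injective, it is enough to show that $\theta'(\theta(c)) = c$. Let $f' \in L_1$ be a reduced element corresponding to $\theta(c) F_1$. Then $(f,f')$ is a $\theta(c)$-pair for $\alpha^{-1}$, so that $\partial f'/\partial f$ tends to $\theta'(\theta(c))$. The element $w = F_c - \theta(c) F_1$ has degree at most $1.051\,n+O(1)$, and $\deg \partial w \leq 0.8\,n$ by \ref{theta}. By \ref{cond2}$(a)$, the character $\chi_w$ vanishes on $\Gamma_2(0.81\,n)$. Now $cf-f'$ corresponds to $w$, so that its character vanishes on $\Gamma_1(0.81\,an)$, and it has degree at most $an+O(1)$ by \eqref{sizes}. Applying \ref{cond2}$(a)$ again, we obtain
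$$
\deg(c \partial f - \partial f') < 0.81\,an.
$$
On the other hand, we have $\deg \partial f \geq n/b - O(1) \geq 0.95\,an - O(1)$ by \eqref{sizes2}. Thus $\partial f'/\partial f$ tends to $c$, hence the result.

\section{The local Grothendieck conjecture}

\subsection{\label{valuations}} Any isomorphism of fields $\phi : K_1 \rightarrow K_2$ between complete discretely valued fields of characteristic $p$ preserves the valuations. Let us recall the argument. If $x$ lies in the maximal ideal of $\Ow_{K_1}$, then $1+x$ has roots of every order prime to $p$. Hence $\phi(1+x)$ is a unit, and $\phi(x)$ is integral. If $y \in \Ow_{K_1}$ and if $x$ is a uniformizer, then $\phi(x)\phi(y)^n$ is integral for all $n \geq 0$, so that $\phi(y)$ is integral. By symmetry we have $\phi(\Ow_{K_1}) = \Ow_{K_2}$.

\begin{teo}\label{classtwo} Let $K_1$ and $K_2$ be complete discretely valued fields of characteristic $p$. If there is an isomorphism $\Gal(K_1^{[2]}/K_1) \rightarrow \Gal(K_2^{[2]}/K_2)$ of distortion at most $21/20$, then $K_1$ and $K_2$ are isomorphic valued fields.
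\end{teo}

We apply Proposition \ref{iso} with $\Omega_j = K_j^{[2]}$ and $L_j = K_j$. The map $x \mapsto \theta(x^p)^{1/p}$ is an isomorphism from $K_1$ to $K_2$, and we conclude by \ref{valuations}.

\begin{teo}\label{main} For $j=1,2$, let $K_j$ be a complete discretely valued field of characteristic $p$, and let $\Omega_j$ be a Galois extension of $K_j$, with group $\Gamma_j$, which has no cyclic extension of degree $p$. Let $\alpha : \Gamma_1 \rightarrow \Gamma_2$ be an isomorphism of distortion at most $21/20$. Then there is a unique isomorphism of fields $\phi : \Omega_1 \rightarrow \Omega_2$ such that $\phi(K_1) = K_2$ and $\alpha(\sigma) = \phi \sigma \phi^{-1}$ for all $\sigma \in \Gamma_1$. It preserves the valuations, and in particular $\alpha(\Gamma_1^r) = \Gamma_2^r$ for all $r>0$.
\end{teo}

Let $L_1 \subseteq \Omega_1$ be a finite Galois extension of $K_1$, and let $L_2 \subseteq \Omega_2$ be the fixed field of $\alpha(\Gal(\Omega_1/L_1))$. The field $\Omega_j$ has no non trivial Galois pro-$p$ extension, hence contains $L_j^{[2]}$. Proposition \ref{iso} thus yields an isomorphism $\theta : L_1^p \rightarrow L_2^p$. A $c$-pair remains a $c$-pair when $L_1$ and $L_2$ are enlarged. By \ref{theta}, these isomorphisms are therefore compatible with each other, and they define an isomorphism $\theta : \Omega_1^p \rightarrow \Omega_2^p$.

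Let $\sigma \in \Gamma_1$. We have $\chi_{\sigma f}(\tau) = \chi_f(\sigma^{-1} \tau \sigma)$ for $f \in L_1$. Hence, if $f$ corresponds to $F$, then $\sigma f$ corresponds to $\alpha(\sigma)F$. By \ref{formula}, the Galois groups preserve the function $x \mapsto \deg \partial x$, hence the reduced elements. If $(F,F')$ is a $c$-pair of large degree, then $(\alpha(\sigma)F,\alpha(\sigma)F')$ is consequently a $\sigma(c)$-pair, and
$$
\deg \partial \big( \alpha(\sigma) (F' - \theta(c)F) \big) = \deg \partial (F' - \theta(c)F) \leq 0.8 \deg F.
$$
By \ref{theta}, we obtain $\theta(\sigma c) = \alpha(\sigma) \theta(c)$. The isomorphism $\phi : x \mapsto \theta(x^p)^{1/p}$ from $\Omega_1$ to $\Omega_2$ thus satisfies $\phi \sigma = \alpha(\sigma) \phi$. Taking invariants, we see that it maps $K_1$ onto $K_2$. It preserves the valuations by \ref{valuations}, hence also the ramification filtrations.

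We now prove the uniqueness. Let $\phi$ be an automorphism of $\Omega_2$ which commutes with $\Gamma_2$, and let $x$ be an element of a finite Galois extension $L \subseteq \Omega_2$ of $K_2$. The automorphism $\phi$ preserves $K_2$ and $L$, and it preserves $\deg$ by \ref{valuations}. For any $w \in L$ we have $\chi_{\phi(w)} = \chi_w$. Hence $\phi(w) - w = u^p-u$ for some $u \in L$ of degree at most $(\deg^+ w)/2$, and
$$
\deg(\partial \phi(w) - \partial w) \leq (\deg^+ w)/2 + O(1).
$$
We apply this to $w = t^{-N}$ and to $w = x^p t^{-N}$, where $N>0$ is prime to $p$. We obtain that $(\phi(x)^p - x^p) \, \partial (t^{-N})$ has degree at most $N/2+O(1)$. Since $\partial(t^{-N})$ has degree $N$, which is arbitrarily large, we conclude that $\phi(x) = x$.

\begin{rema}\label{log} The logarithmic filtration satisfies $\Gamma^{r+1} \subseteq \Gamma^r_{\log} \subseteq \Gamma^r$ (\cite{AS}, Prop. 3.15), and the hypothesis on $\alpha$ was only used through \eqref{distort}. Theorems \ref{classtwo} and \ref{main} therefore also hold when the distortion is measured with the logarithmic filtration.
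\end{rema}

\begin{rema}\label{sharp} The constant $21/20$ in Theorem \ref{main} cannot be replaced by $p$. Let $K_1 = \Fp(\beta)((t))$ and $K_2 = \Fp(\beta^{1/p})((t))$. The extensions $K_1 \subseteq K_2 \subseteq K_1^{1/p}$ are purely inseparable, of ramification indices $1$ and $p$, and we use them to identify the three absolute Galois groups. For an extension $\widetilde{K}/K$ of ramification index $e$, the group $G_{\widetilde{K}}^{er}$ is mapped into $G_K^r$, by the functoriality of the filtration (\cite{Sa23}, Sect. 4). Since the Frobenius isomorphism identifies the filtrations of $K_1^{1/p}$ and of $K_1$, we obtain
$$
G_{K_1}^{pr} \subseteq G_{K_2}^r \subseteq G_{K_1}^r.
$$
The identification of $G_{K_1}$ with $G_{K_2}$ thus has distortion at most $p$. If it were induced by an isomorphism $\phi$ with $\phi(K_1) = K_2$, the proof of the uniqueness in \ref{main}, carried out in $K_2$, would show that $\phi(x) = x$ for all $x \in K_1$. This is absurd since $K_1 \neq K_2$.
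\end{rema}

\begin{rema}\label{abelian} Theorem \ref{classtwo} has no analogue in nilpotency class one. If $k$ is algebraically closed, the group of characters $G_{k((t))} \rightarrow \Fp$ is the direct sum of the lines $k t^{-n}$, for $n>0$ prime to $p$, and the break of a character is the order of its pole. As a filtered group, it depends only on the cardinality of $k$. It is thus the same for the algebraic closures of $\Fp$ and of $\Fp(x)$.
\end{rema}

\end{document}
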